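\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\co}{\mathfrak{m}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bTh}{\boldsymbol{\Theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
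\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Generic relative transfer operators]{On the Oseledets splitting of generic relative transfer operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the relative Ruelle operators of a full shift over an ergodic homeomorphism under perturbations of the potential. We compute the lower limit of every sum of leading Lyapunov exponents. As a consequence, the exponents are continuous exactly where the Oseledets splitting is dominated, and this is the generic case. For a generic little H\"older potential there are, moreover, infinitely many exponents, and the Oseledets spaces span a dense subspace. Hence the approximation theorem of Bessa and Stadlbauer holds without its two-exponent alternative, and generically no approximation is needed.
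\end{abstract}

\maketitle

\section{Introduction: Setting and statement of the results}

Let $\theta$ be the left shift on $\Sigma:=\{1,\ldots,d\}^{\N_0}$, where $d\geq2$. Let $f$ be a homeomorphism of a compact Hausdorff space $M$, and let $\mu$ be an ergodic, regular Borel probability with support $X$. Fix $r\in(0,1)$. For $g:\Sigma\to\R$ and $m\geq 0$, set
\[ \var_m(g):=\sup\{|g(v)-g(w)|: v_i=w_i \text{ for } i<m\},\qquad D(g):=\sup_{m\geq0}r^{-m}\var_m(g). \]
The H\"older space $\cH$ consists of the functions with $\|g\|:=\|g\|_\infty+D(g)<\infty$. We write $V_k$ for the space of functions of the first $k$ coordinates. The \emph{little H\"older space} $\cH_0$ is the closure of $\bigcup_kV_k$ in $\cH$. Throughout, $\cB$ stands for either $\cH$ or $\cH_0$.

A \emph{potential} is an element $\varphi$ of the Banach space $C^0(M,\cB)$, with norm $\|\varphi\|:=\max_x\|\varphi_x\|$. Its relative Ruelle operators act on $\cB$ by
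\[ \cL_xg(w)=\cL_{\varphi,x}\,g(w):=\sum_{\theta(v)=w}e^{\varphi_x(v)}g(v),\qquad \cL_x^n:=\cL_{f^{n-1}(x)}\cdots\cL_x . \]
The relative Perron--Frobenius--Ruelle theorem provides positive functions $h_x$ and constants $\rho_x$ with $\cL_xh_x=\rho_xh_{f(x)}$. The multiplicative ergodic theorem (see Theorem \ref{thm:met}) provides numbers
\[ \lambda_1>\lambda_2\geq\lambda_3\geq\cdots,\qquad \lambda_1=\int\log\rho_x\,d\mu,\qquad \lim_{p\to\infty}\lambda_p=\kappa:=\lambda_1+\log r .\]
Those larger than $\kappa$ are the \emph{exceptional Lyapunov exponents}, each repeated according to the dimension of its Oseledets space. If there are only finitely many, the sequence is continued by $\kappa$. We set $\Lambda_0:=0$ and $\Lambda_p=\Lambda_p(\varphi):=\lambda_1+\cdots+\lambda_p$.

Write $\co(A):=\inf_{\|g\|=1}\|Ag\|$ for the co-norm. A \emph{dominated splitting of index $p\geq 1$} over a compact invariant set $Y\subset M$ is given by a norm continuous family of projections $P_x$ of rank $p$ with $P_{f(x)}\cL_x=\cL_xP_x$, whose images $E_x$ and kernels $F_x$ satisfy, for some $N\in\N$ and all $x\in Y$,
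\begin{equation}\label{eq:ds}
\co(\cL_x|_{E_x})>0,\qquad \|\cL^N_x|_{F_x}\|\leq\tfrac12\,\co(\cL^N_x|_{E_x}).
\end{equation}
We always write $Q_x:=1-P_x$. Let $I(\varphi)$ consist of $0$ and the indices of all dominated splittings over $X$. We say that \emph{the Oseledets splitting is dominated} if $p\in I(\varphi)$ whenever $\lambda_p>\lambda_{p+1}$. In this case, the Oseledets spaces extend to continuous bundles over $X$ (see Lemma \ref{lem:persist}).

Bessa and Stadlbauer \cite[Theorem B]{BS} approximate $\{\cL_x\}$ by positive operators $A_x:W_x\to W_{f(x)}$. Here $W_x\ni h_x$ is finite dimensional and $\varepsilon$-dense in the unit ball of $\cH$ with respect to $\|\cdot\|_\infty$, and the error is measured in $\|\cdot\|_\infty$ on $W_x$. The approximating cocycle either has only two Lyapunov exponents or has a dominated Oseledets splitting. Since $A_x$ need not be a Ruelle operator, their theorem gives no information on the exponents of $\{\cL_x\}$ below $\lambda_1$, for any potential. It also leaves open whether the first alternative is needed.

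Our first result concerns the Ruelle operators themselves. Define
\[ \underline\Lambda_p(\varphi):=\begin{cases}
\Lambda_p & \text{if } p\in I(\varphi),\\
\frac{j-p}{j-i}\Lambda_i+\frac{p-i}{j-i}\Lambda_j & \text{if $i<p<j$ for consecutive } i,j\in I(\varphi),\\
\Lambda_i+(p-i)\kappa & \text{if } p>i=\max I(\varphi).
\end{cases}\]
That is, the exponents are averaged between consecutive dominated indices, and replaced by $\kappa$ after the last one.

\medskip
\noindent\textbf{Theorem A.} \textit{For every $\varphi\in C^0(M,\cB)$ and every $p\in\N$,
\[ \limsup_{\psi\to\varphi}\Lambda_p(\psi)=\Lambda_p(\varphi),\qquad \liminf_{\psi\to\varphi}\Lambda_p(\psi)=\underline\Lambda_p(\varphi), \]
and a single sequence of potentials realizes the lower limit for all $p$. In particular, all $\lambda_p$ are continuous at $\varphi$ if and only if the Oseledets splitting of $\varphi$ is dominated. This holds on a residual subset of $C^0(M,\cB)$.}
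\medskip

Theorem A allows a trivial spectrum, that is, $\lambda_2=\kappa$. Our main result rules this out for generic little H\"older potentials, over every base.

\medskip
\noindent\textbf{Theorem B.} \textit{There is a residual set $\mathcal R\subset C^0(M,\cH_0)$ such that, for every $\varphi\in\mathcal R$,
\begin{enumerate}
\item there are infinitely many distinct exceptional Lyapunov exponents,
\item the Oseledets splitting is dominated,
\item for every $x\in X$, the sum of the Oseledets spaces at $x$ is dense in $\cH_0$ with respect to the H\"older norm.
\end{enumerate}}
\medskip

This leads to the following form of the approximation theorem. The approximants are Ruelle operators, they are close to $\cL_x$ on the whole space and in the H\"older norm, and there is no dichotomy.

\medskip
\noindent\textbf{Theorem C.} \textit{Let $\varphi\in C^0(M,\cH_0)$, $\varepsilon>0$ and $q\in\N$. There are $\psi\in C^0(M,\cH_0)$ and a continuous bundle $\{W_x:x\in M\}$ of subspaces of $\cH_0$ of constant finite dimension such that, with $A_x:=\cL_{\psi,x}$ and for all $x\in M$,
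\begin{enumerate}
\item $h_x\in W_x$, $A_xh_x=\rho_xh_{f(x)}$ and $A_xW_x=W_{f(x)}$,
\item each $g\in\cH$ with $\|g\|\leq1$ is within $\varepsilon$ of $W_x$ with respect to $\|\cdot\|_\infty$,
\item $\|A_xg-\cL_xg\|\leq\varepsilon\|g\|$ and $\|A_xg-\cL_xg\|_\infty\leq\varepsilon\|g\|_\infty$ for all $g\in\cH$.
\end{enumerate}
The cocycle $A|_W$ has at least $q$ distinct Lyapunov exponents, these are the leading exponents of $A$, and its Oseledets splitting is dominated. If $\varphi\in\mathcal R$, one may take $\psi=\varphi$.}
\medskip

The potentials in \cite{BS} are continuous on $\Sigma\times M$ and satisfy $\var_m(\varphi_x)\leq Cr_0^m$ for some $r_0<1$. As $\var_m(\varphi_x-\varphi_y)\leq2\min\{\|\varphi_x-\varphi_y\|_\infty,Cr_0^m\}$, they belong to $C^0(M,\cH_0)$ for every $r>r_0$. So Theorem C applies to all of them; for $r=r_0$, see Remark \ref{rem:r}. The results are sharp in two respects: discontinuity does occur, and the exponents in Theorem B need not be simple (Remarks \ref{rem:disc} and \ref{rem:mult}).

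The model for Theorem A is the theorem of Ma\~n\'e, Bochi and Viana on invertible matrices \cite{Bo,BV}. From there we take the idea of sending a fast vector to a slow one and repeating this along a tower. The description of attainable spectra by concave graphs follows the work of Bochi and Bonatti on periodic orbits \cite{BB}. In infinite dimension, Bessa and Carvalho \cite{BC} obtained a generic dichotomy for compact operators on a Hilbert space, where arbitrary compact perturbations are available, and Blumenthal and Morris \cite{BM} characterized domination for injective operators. For transfer operators, the closest result we know is due to Gonz\'alez-Tokman and Quas \cite{GQ}. They compute the spectrum for random Blaschke products explicitly, characterize its stability, and show that stability is open and dense in that family. Crimmins \cite{Cr} proves stability for more general cocycles, assuming a hyperbolic Oseledets splitting. For a single analytic expanding map, infinitely many eigenvalues are known to occur densely \cite{Na,BN}; see also \cite{Je} for generic properties of resonant states.

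Ruelle operators are neither compact nor injective, and a change of potential only composes them with a multiplication operator. Such a perturbation has little effect on the direction of $g$ if $\|g\|_\infty$ is much smaller than $\|g\|$, so accessibility in the sense of \cite{BV} is not at hand. Our substitute is Lemma \ref{lem:control}, which adds up perturbations along the whole past of $g$. Their total effect matches the upper bound for $\|g\|$ in Lemma \ref{lem:ly}, and this is why Theorem A holds all the way down to $\kappa$. For Theorem B, we borrow the idea of high gain feedback from control theory. We construct a potential which reads off a function and writes it back after a long delay. Its H\"older norm is governed by the largest coefficient of a polynomial, whereas its effect is governed by the modulus of that polynomial on the unit circle.

Section \ref{sec:control} contains the two lemmas just mentioned, and Section \ref{sec:dom} collects facts on exponents and domination. Theorems A, B and C are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}, respectively.

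\section{Normalization and control of trajectories}\label{sec:control}

In this section, $C$ denotes constants which depend only on $d$, $r$ and an upper bound $\Gamma$ for $\|\varphi\|$. The space $\cB$ is a Banach algebra which contains $1/g$ and $\log g$ for each of its strictly positive elements $g$. In particular, $\cL_{\varphi,x}$ is norm continuous in $(\varphi,x)$. One checks directly that
\begin{equation}\label{eq:alg}
\|gh\|\leq\|g\|_\infty\|h\|+\|g\|\,\|h\|_\infty,\qquad \|g\circ\theta^n\|\leq r^{-n}\|g\|,
\end{equation}
and that, for functions $g_i\in V_k$ and a constant $C_k$ independent of $n$,
\begin{equation}\label{eq:sum}
\Big\|\sum_{i=0}^nr^i\,g_i\circ\theta^i\Big\|\leq C_k\max_i\|g_i\|_\infty .
\end{equation}
Indeed, only the terms with $i>m-k$ contribute to $\var_m$. The projection $\pi_n$ onto $V_n$ given by $\pi_ng(w):=g(w_0\ldots w_{n-1}11\ldots)$ satisfies $\|\pi_n\|\leq1$ and $\|g-\pi_ng\|_\infty\leq r^nD(g)$. Hence $\pi_n\to1$ uniformly on compact subsets of $\cH_0$.

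Let $\cW^n$ be the set of words of length $n$. For $\omega\in\cW^n$, let $[\omega]$ be its cylinder, $\tau_\omega(w):=\omega w$, and $\Phi_\omega(w):=\exp\sum_{i<n}\varphi_{f^i(x)}(\theta^i(\omega w))$. Then $\cL^n_xg=\sum_\omega\Phi_\omega\cdot g\circ\tau_\omega$. As $D(\log\Phi_\omega)\leq\Gamma/(1-r)$, we have $\|\Phi_\omega\|\leq C\inf\Phi_\omega$. Therefore,
\begin{equation}\label{eq:ess}
\|\cL^n_x\|\leq C\|\cL^n_x\one\|_\infty,\qquad \|\cL^n_x(1-\pi_n)\|\leq Cr^n\|\cL^n_x\one\|_\infty .
\end{equation}

We use the Perron--Frobenius--Ruelle theorem in the following form (see \cite{BG} and \cite[Theorem A and \S2]{BS}). The limits
\[ m_x(g)=\lim_{n\to\infty}\frac{\cL^n_xg}{\cL^n_x\one},\qquad h_x=\lim_{n\to\infty}\frac{\cL^n_{f^{-n}(x)}\one}{m_x(\cL^n_{f^{-n}(x)}\one)} \]
exist in the H\"older norm, uniformly in $x$ and in $\|\varphi\|\leq\Gamma$. Hence $m_x(g)$, $h_x\in\cB$ and $\rho_x=m_{f(x)}(\cL_x\one)$ are continuous in $(\varphi,x)$. Moreover, $\|\log h_x\|+|\log\rho_x|\leq C$. The \emph{normalized operators} $L_xg:=\cL_x(h_xg)/(\rho_xh_{f(x)})$ and the probability measures $\nu_x:=h_xm_x$ satisfy, for some $s\in(r,1)$,
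\begin{equation}\label{eq:rpf}
L_x\one=\one,\qquad L_x^*\nu_{f(x)}=\nu_x,\qquad \|L^n_xg-\nu_x(g)\|\leq Cs^n\|g\| .
\end{equation}
The $L_x$ are the Ruelle operators of a potential $\hat\varphi$ with $\|\hat\varphi\|\leq C$.

For the rest of the section, fix $x$ and write the index $n\in\Z$ in place of $f^n(x)$. Set
\[ L_{m,n}:=L_{n-1}\cdots L_m,\qquad T_n:=r^{-1}L_n,\qquad T_{m,n}:=r^{m-n}L_{m,n}. \]
From now on, $\Phi_\omega$ denotes the weight of $\omega\in\cW^k$ in $L_{m,m+k}$, with $m$ clear from the context. Then $\sum_\omega\Phi_\omega=\one$ and $\nu_m[\omega]=\nu_{m+k}(\Phi_\omega)$, so that
\begin{equation}\label{eq:gibbs}
C^{-1}\nu_m[\omega]\leq\inf\Phi_\omega\leq\|\Phi_\omega\|\leq C\nu_m[\omega].
\end{equation}
A \emph{trajectory} is a sequence $g=(g_n)$ in $\cB$ with $g_{n+1}=T_ng_n$. For a trajectory, we set
\[ S_{a,n}(g):=\sum_{m=a}^n\nu_m(|g_m|). \]

\begin{lemma}\label{lem:ly}
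There is $C_1=C_1(\Gamma)$ such that $\|g_n\|\leq C_1(\|g_a\|+S_{a,n}(g))$ for all trajectories and all $a\leq n$.
\end{lemma}

\begin{proof}
By \eqref{eq:gibbs}, $\nu_m[\omega\omega']\geq C^{-j-1}\nu_m[\omega]$ for $\omega'\in\cW^j$. Comparing $|g_m(\omega w)|$ with the mean of $|g_m|$ on $[\omega w_0\ldots w_{j-1}]$, we obtain, for all $j$, $k$ and $w$,
\begin{equation}\label{eq:mean}
\sum_{\omega\in\cW^k}\nu_m[\omega]\,|g_m(\omega w)|\leq C^{j+1}\nu_m(|g_m|)+r^{k+j}D(g_m).
\end{equation}
Let $v,w$ agree in the first $i$ coordinates and set, for $0\leq k\leq n-a$,
\[ \Delta_k:=r^{-k}\sum_{\omega\in\cW^k}\Phi_\omega(v)\big(g_{n-k}(\omega v)-g_{n-k}(\omega w)\big). \]
Then $\Delta_0=g_n(v)-g_n(w)$, $|\Delta_{n-a}|\leq r^iD(g_a)$ and
\[ \Delta_{k-1}-\Delta_k=r^{-k}\sum_{\omega\in\cW^k}\Phi_\omega(v)\big(1-e^{\hat\varphi_{n-k}(\omega w)-\hat\varphi_{n-k}(\omega v)}\big)g_{n-k}(\omega w). \]
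The term in brackets is at most $Cr^{k+i}$ in modulus. Summing over $k$ and using \eqref{eq:gibbs} and \eqref{eq:mean} gives
\[ D(g_n)\leq D(g_a)+C^{j+2}S_{a,n}(g)+Cr^j\max_{a\leq m\leq n}D(g_m). \]
The same bound holds for each $D(g_m)$ with $a\leq m\leq n$. Fix $j$ with $Cr^j\leq1/2$ and absorb the last term. The lemma follows since $\|g_n\|_\infty\leq\nu_n(|g_n|)+D(g_n)$.
\end{proof}

An \emph{$\varepsilon$-perturbation} of $T_{a,b}$ is an operator $T_{b-1}e^{\psi_{b-1}}\cdots T_ae^{\psi_a}$, where $\psi_m\in\cB$, $\|\psi_m\|\leq\varepsilon$, and functions act by multiplication.

\begin{lemma}\label{lem:control}
For each $\varepsilon>0$ there are $k_0\in\N$ and $\delta>0$, depending only on $\varepsilon$ and $\Gamma$, with the following property. Let $g$ be a trajectory with $S:=S_{a,n}(g)\geq\|g_a\|>0$, and let $b:=n+k_0$. Then, for every $u\in\cB$ with $\|u\|\leq\delta S$, some $\varepsilon$-perturbation of $T_{a,b}$ sends $g_a$ to $g_b+u$.
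\end{lemma}

\begin{proof}
\emph{(1) A positive function.} For $a\leq m\leq n$, define $\chi_m\in V_{b-m}$ on each cylinder of length $b-m$ as the sign of $g_m$ at a point where $|g_m|$ is maximal in that cylinder. By \eqref{eq:gibbs}, the function $c_m:=L_{m,b}(\chi_mg_m)$ satisfies
\[ \inf c_m\geq C^{-1}\nu_m(|g_m|)-r^{b-m}D(g_m),\qquad \|c_m\|\leq C\big(\nu_m(|g_m|)+r^{b-m}D(g_m)\big). \]
Lemma \ref{lem:ly} gives $D(g_m)\leq2C_1S$. So, if $k_0$ is large, $c:=\sum_{m=a}^nc_m$ satisfies $\inf c\geq S/C$ and $\|c\|\leq CS$. Hence $t:=u/c\in\cB$ has norm at most $C\delta$. We choose $\delta$ so that $\|t\|\leq\min\{(1-r)/2,\varepsilon/6\}$.

\emph{(2) The perturbation.} Set $\chi_m:=0$ for $n<m<b$, and
\[ Z_m:=\sum_{j=m}^{b-1}r^{b-j}\chi_j\circ\theta^{j-m}\in V_{b-m},\qquad Y_m:=\one+Z_m\cdot t\circ\theta^{b-m}. \]
Then $Y_m\geq1/2$ and $Y_b=\one$. For $\psi_m:=\log Y_m-\log Y_{m+1}\circ\theta$, we have $T_me^{\psi_m}=Y_{m+1}^{-1}T_mY_m$. So the perturbed product sends $g_a$ to
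\[ T_{a,b}(Y_ag_a)=g_b+t\,T_{a,b}(Z_ag_a)=g_b+t\sum_{j=a}^nL_{j,b}(\chi_jg_j)=g_b+u. \]

\emph{(3) Its size.} Let $k:=b-m$ and $\omega\in\cW^k$. On $[\omega]$, the functions $Z_m$ and $Z_{m+1}\circ\theta$ take constant values $z$ and $z'$ of modulus at most $1/(1-r)$, and $|z-z'|\leq r^k$. Therefore
\[ \|\psi_m\circ\tau_\omega\|=\Big\|\int_{z'}^zt\,(\one+yt)^{-1}dy\Big\|\leq2r^k\|t\| . \]
It follows that $\|\psi_m\|_\infty\leq2r^k\|t\|$ and $\var_i(\psi_m)\leq4r^i\|t\|$ for all $i\geq 0$. Thus $\|\psi_m\|\leq6\|t\|\leq\varepsilon$.
\end{proof}

\section{Lyapunov exponents and dominated splittings}\label{sec:dom}

For a bounded operator $A$ on $\cB$, let $A^{(p)}$ be its action by pull-back on the bounded alternating $p$-linear forms. Set $v_p(A):=\|A^{(p)}\|$ and $v_0:=1$. Then $v_p$ is continuous and submultiplicative. Using Auerbach bases, one sees that it agrees with the maximal expansion of $p$-dimensional volume, up to a factor depending only on $p$. By multilinearity,
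\begin{equation}\label{eq:wedge}
\|(A_1+A_2)^{(p)}-A_1^{(p)}\|\leq\sum_{k<p}\binom pk v_k(A_1)\|A_2\|^{p-k}.
\end{equation}

By \eqref{eq:ess}, $1\leq\|L^n_x\|\leq C$, and $L_x^n$ is within $Cr^n$ of an operator of finite rank. On the other hand, $L^n_x(g\circ\theta^n)=g$, so the image of the unit ball under $L^n_x$ contains a ball of radius $r^n$. Hence the top exponent of $\{\cL_x\}$ is $\lambda_1=\int\log\rho_x\,d\mu$, and its index of compactness is $\kappa=\lambda_1+\log r$. Both are continuous in $\varphi$.

The following statement is contained in \cite{Th}, \cite[Theorem 17 and Lemma 20]{FLQ} and the main theorem of \cite{Bl}. The metrizability required in \cite{FLQ} is obtained by passing to the factor $x\mapsto(\varphi_{f^n(x)})_{n\in\Z}$.

\begin{theorem}\label{thm:met}
There are $\lambda_1\geq\lambda_2\geq\cdots$ with limit $\kappa$ such that the following holds for $x$ in an invariant set of full measure.
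\begin{enumerate}
\item For all $p$, $\frac1n\log v_p(\cL^n_x)\to\Lambda_p$.
\item For $t>\kappa$, the space $F_x(t):=\{g:\limsup\frac1n\log\|\cL^n_xg\|\leq t\}$ is closed and has codimension $\#\{i:\lambda_i>t\}$.
\item If $\lambda_p>\lambda_{p+1}$, there is a measurable splitting $\cB=E^p_x\oplus F^p_x$ into closed subspaces. Here $F^p_x=F_x(\lambda_{p+1})$, and $E^p_x$ is the $p$-dimensional sum of the Oseledets spaces of $\lambda_1,\ldots,\lambda_p$. Moreover, $\cL_xE^p_x=E^p_{f(x)}$, and each backward orbit $(g_{-n})$ in $E^p$ satisfies $\limsup\frac1n\log\|g_{-n}\|\leq-\lambda_p$.
\end{enumerate}
\end{theorem}

We record some consequences. By Kingman's theorem, $\Lambda_p=\inf_n\frac1n\int\log v_p(\cL^n_x)\,d\mu$, so $\Lambda_p$ is upper semicontinuous in $\varphi$. By the uniform boundedness principle,
\begin{equation}\label{eq:F}
\lim_{n\to\infty}\tfrac1n\log\|\cL^n_x|_{F^p_x}\|\leq\lambda_{p+1}\quad\text{a.e.}
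\end{equation}
Kingman's theorem for $f^{-1}$ shows that (1) and \eqref{eq:F} also hold with $f^{-n}(x)$ in place of $x$. Finally, by (3) and \eqref{eq:ess}, each $g\in E^p_x$ is the limit of $\cL^n_{f^{-n}(x)}\pi_ng_{-n}$. Hence a potential with values in $\cH_0$ has the same exceptional exponents and Oseledets spaces on $\cH$ as on $\cH_0$. If it has values in $V_{k+1}$, then $E^p_x\subset V_k$.

The next two lemmas are standard for invertible matrices. We include proofs since our operators are not injective.

\begin{definition}
Let $K\geq1$ and $\tau\in(0,1)$. A sequence $(A_n)_{n\in\Z}$ of operators on $\cB$ belongs to $\mathcal D_p(K,\tau)$ if there are projections $P_n$ of rank $p$, with images $E_n$ and kernels $F_n$, such that $P_{n+1}A_n=A_nP_n$, $\|A_n\|\leq K$, $\|P_n\|\leq K$, $\co(A_n|_{E_n})\geq1/K$ and, with $A_{m,n}:=A_{n-1}\cdots A_m$,
\[ \|A_{m,n}|_{F_m}\|\leq K\tau^{n-m}\co(A_{m,n}|_{E_m})\quad\text{for all }m\leq n. \]
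\end{definition}

\begin{lemma}\label{lem:closed}
In the product of the norm topologies, $\mathcal D_p(K,\tau)$ is closed, and $P_0$ is a well defined continuous function on it. In particular, if $(\cL_{f^n(x)})_n\in\mathcal D_p(K,\tau)$ for all $x\in X$, then $p\in I(\varphi)$.
\end{lemma}

\begin{proof}
Here $C$ depends only on $K$. Fix $N$ and take two sequences in $\mathcal D_p(K,\tau)$, the second marked by primes. For $m\in\{-N,0\}$, set $B:=A_{m,m+N}$ and $\co:=\co(B|_{E_m})\geq K^{-N}$, and define $B',\co'$ likewise. If the sequences are close enough for $|n|\leq N$, then $\|B-B'\|\leq\tau^NK^{-N}$.

The map $P'_m:E_m\to E'_m$ is either onto or has a kernel. So there is a unit vector $v\in E_m$ with $\|B'P'_mv\|\leq K\co'$, and hence $\co\leq\|Bv\|\leq C\co'$. By symmetry, $\co'\leq C\co$.

For $m=0$ and $v\in F'_0$, we get $\co\|P_0v\|\leq\|P_NBv\|\leq C\tau^N\co\|v\|$. For $m=-N$ and $v=B'v'\in E'_0$ with $v'\in E'_{-N}$, we get
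\[ \|Q_0v\|\leq\|BQ_{-N}v'\|+C\|B-B'\|\,\|v'\|\leq C\tau^N\|v\|. \]
Thus $\|P_0-P'_0\|=\|P_0Q'_0-Q_0P'_0\|\leq C\tau^N$. So $P_0$, and likewise each $P_n$, is unique and uniformly continuous. Along a convergent net in $\mathcal D_p(K,\tau)$ the projections therefore converge, and the defining inequalities pass to the limit.
\end{proof}

\begin{lemma}\label{lem:persist}
Suppose that $\varphi$ has a dominated splitting $E\oplus F$ of index $p$ over $Y$.
\begin{enumerate}
\item So does every $\psi$ close to $\varphi$, and the projections converge uniformly to those of $\varphi$ as $\psi\to\varphi$.
\item If $Y\supset X$, then $\lambda_p>\lambda_{p+1}$, the splitting equals $E^p\oplus F^p$ almost everywhere, and $\Lambda_p$ is continuous at $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With $N$ as in \eqref{eq:ds}, write $\cL^N_{\psi,x}=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ with respect to $E\oplus F$. Images of graphs over $E$ and preimages of graphs over $F$ are given by
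\[ U\mapsto(c+eU)(a+bU)^{-1},\qquad U'\mapsto(a-U'c)^{-1}(U'e-b). \]
For $\psi=\varphi$, these maps are linear of norm at most $1/2$. For $\psi$ near $\varphi$, they are therefore contractions of the unit balls of continuous sections, and their fixed points tend to $0$ as $\psi\to\varphi$. Let $\tilde E,\tilde F$ be the graphs of the fixed points. The bundles $\cL_\psi\tilde E$ and $\cL_\psi^{-1}\tilde F$ also define fixed points in these balls, so they equal $\tilde E$ and $\tilde F$. By continuity, \eqref{eq:ds} holds for $\psi$ with $2N$ in place of $N$.

(2) By Kingman's theorem, $\frac1n\log\co(\cL^n_x|_{E_x})$ and $\frac1n\log\|\cL^n_x|_{F_x}\|$ converge a.e.\ to constants $t_1>t_2$, and $t_2\geq\kappa$ because $F_x$ has finite codimension. Thus $F_x=F_x(t)$ for $t\in(t_2,t_1)$. This gives $\lambda_p\geq t_1>t_2\geq\lambda_{p+1}$ and $F_x=F^p_x$. For $g\in E^p_x$, we have $Q_xg=\cL^n_{f^{-n}(x)}Q_{f^{-n}(x)}g_{-n}\to0$, so $E_x=E^p_x$. Hence $\Lambda_p=\int\log\det(\cL_x|_{E_x})\,d\mu$, where volumes are normalized by the unit balls. By (1), this expression is continuous at $\varphi$.
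\end{proof}

\section{Exchanges and the proof of Theorem A}\label{sec:A}

We return to a single orbit and to the notation of Section \ref{sec:control}. Suppose that $\cB=E_n\oplus F_n$, $n\in\Z$, are splittings into closed subspaces with $\dim E_n=p$, $T_nE_n=E_{n+1}$ and $T_nF_n\subset F_{n+1}$. An \emph{$\varepsilon$-exchange} is an $\varepsilon$-perturbation of some $T_{a,b}$ which sends a non-zero element of $E_a$ into $F_b$.

\begin{proposition}\label{prop:exchange}
Suppose that each trajectory in $(E_n)$ tends to $0$ as $n\to-\infty$, and that there is no $\varepsilon$-exchange. Then $(T_n)\in\mathcal D_p(K,\tau)$, where $K$ and $\tau$ depend only on $p$, $\varepsilon$ and $\Gamma$.
\end{proposition}

\begin{proof}
All constants below depend only on $p,\varepsilon,\Gamma$. Call a function \emph{reachable at time $n$} if it is the image of a non-zero element of some $E_a$, $a\leq n$, under an $\varepsilon$-perturbation of $T_{a,n}$. By assumption, no element of $F_n$, including $0$, is reachable at time $n$. Since perturbations on adjacent time intervals can be concatenated, Lemma \ref{lem:control} gives the following.
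\begin{itemize}
\item[$(*)$] Let $v$ be a trajectory such that $v_a$ is reachable at time $a$ and $S_{a,n}(v)\geq\|v_a\|$. Then the closed ball of radius $\delta S_{a,n}(v)$ around $v_{n+k_0}$ is reachable at time $n+k_0$. In particular, $\delta S_{a,n}(v)\leq\|P_{n+k_0}v_{n+k_0}\|$.
\end{itemize}
Let $C_2$ be a bound for $\|T_{n,n+k_0}\|$, and set $\delta_1:=\delta/(2C_1C_2)$.

\emph{(1) Angles.} Let $g$ be a non-zero trajectory in $(E_n)$ and $S_n:=\sum_{m\leq n}\nu_m(|g_m|)>0$. For fixed $n$, $(*)$ applies to all sufficiently negative $a$. Letting $a\to-\infty$ in $(*)$ and in Lemma \ref{lem:ly}, we get
\[ \delta S_n\leq\|g_{n+k_0}\|\leq C_2\|g_n\|\leq C_1C_2S_n . \]
As $S_n$ increases with $n$, it follows that
\begin{equation}\label{eq:mono}
\|g_n\|\geq\delta_1\|g_m\|\quad\text{for all } m\leq n.
\end{equation}
Moreover, the ball of radius $\delta S_n/2\geq\delta_1\|g_{n+k_0}\|$ around $g_{n+k_0}$ is reachable. So, at every time $n$, the ball of radius $\delta_1\|g_n\|$ around $g_n$ is reachable and hence misses $F_n$. This shows that $\delta_1<1$, $\|P_n\|\leq1/\delta_1$ and $\|Q_n\|\leq2/\delta_1$.

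\emph{(2) Growth in $E$.} We claim that there are constants $c>0$ and $N_0$ such that $\co(T_{m,m+N}|_{E_m})\geq cN$ for all $m$ and all $N\geq N_0$. We may take $m=0$. Let $g$ be a trajectory in $(E_n)$ with $\|g_0\|=1$. Fix $k$ with $d^k>p$ and choose $\chi_n\in V_k\cap F_n$ with $\|\chi_n\|_\infty=1$. By \eqref{eq:gibbs}, $\nu_n(|\chi_n|)\geq c_1>0$. For signs $t_n=\pm1$, set
\[ u:=c_2\sum_{n=0}^Nt_nr^n\,\chi_n\circ\theta^n . \]
By \eqref{eq:sum}, we may fix $c_2>0$, independently of $N$, so that $\|u\|\leq\delta_1$. Then $v_0:=g_0+u$ is reachable by (1). Since $T_{0,n}(r^n\chi_n\circ\theta^n)=\chi_n\in F_n$ and $T_{0,n}$ is injective on $E_0$, we have $u\in F_0$.

Now $v_n=T_{0,n}v_0$ is the sum of $c_2t_n\chi_n$ and a function independent of $t_n$. So the average of $\nu_n(|v_n|)$ over all choices of signs is at least $c_1c_2$. For some choice, therefore, $S_{0,N}(v)\geq c_1c_2N$. For large $N$ this exceeds $2\geq\|v_0\|$, and $(*)$ gives $\delta c_1c_2N\leq\|g_{N+k_0}\|\leq C_2\|g_N\|$, as claimed.

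\emph{(3) Domination.} Set $R:=2/\delta_1$ and $\beta:=\delta_1^2/2$. By (2), there is $\ell>k_0$ with $\delta_1\co(T_{m,m+\ell-k_0}|_{E_m})\geq2C_1R$ for all $m$. Suppose that
\begin{equation}\label{eq:cone}
v_m\text{ is reachable at time } m\quad\text{and}\quad\|v_m\|\leq R\|P_mv_m\|.
\end{equation}
For $n:=m+\ell-k_0$, the trajectory of $v_m$ then satisfies $\|v_n\|\geq\delta_1\|P_nv_n\|\geq2C_1\|v_m\|$. Lemma \ref{lem:ly} yields $S_{m,n}(v)\geq\|v_n\|/(2C_1)\geq\|v_m\|$. So, by $(*)$, the ball of radius $\delta_1\|y\|$ around $y:=v_{m+\ell}$ is reachable. This ball does not contain $Q_{m+\ell}y$, whence $\delta_1\|y\|\leq\|P_{m+\ell}y\|$. It does contain $y':=y+\beta Q_{m+\ell}y$, and $\|y'\|\leq2\|y\|\leq R\|P_{m+\ell}y'\|$. Thus $y'$ satisfies \eqref{eq:cone} at time $m+\ell$.

Let $g$ and $u$ be the trajectories of unit vectors $g_m\in E_m$ and $u_m\in F_m$. By (1), $g_m+\delta_1u_m$ satisfies \eqref{eq:cone}. By induction, so does $g_{m+j\ell}+\delta_1(1+\beta)^ju_{m+j\ell}$ for each $j\geq0$. Hence
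\[ \delta_1(1+\beta)^j\|u_{m+j\ell}\|\leq(R+1)\|g_{m+j\ell}\|. \]
The intermediate times are covered by \eqref{eq:mono} and the boundedness of $T_n$.
\end{proof}

We now use exchanges to lower $\Lambda_p$, following the strategy of \cite{BV}.

\begin{proposition}\label{prop:drop}
Suppose that $\mu$ has no atoms. Given $p$, $\varepsilon$ and $\Gamma$, there are $K$ and $\tau$ such that each $\varphi$ with $\|\varphi\|\leq\Gamma$ and $\lambda_p>\lambda_{p+1}$ has one of the following properties.
\begin{enumerate}
\item $(\cL_{f^n(x)})_n\in\mathcal D_p(K,\tau)$ for all $x\in X$.
\item For all $\eta>0$ and $q_0\in\N$, there is $\psi$ with $\|\psi-\varphi\|\leq\varepsilon$ and $\Lambda_q(\psi)\leq t_q+2\eta$ for all $q\leq q_0$. Here $t_p:=\frac12(\Lambda_{p-1}(\varphi)+\Lambda_{p+1}(\varphi))$, and $t_q:=\Lambda_q(\varphi)$ for $q\neq p$.
\end{enumerate}
\end{proposition}

\begin{proof}
For almost every $x$, divide $E^p\oplus F^p$ along the orbit by the functions $h_{f^n(x)}$. This gives splittings for $(T_n)$ as above, and trajectories in $(E_n)$ decay backwards since $\lambda_p>\kappa$. The passage from $\cL$ to $T$ commutes with multiplication operators, and changes the constants of domination by factors depending only on $\Gamma$. So Proposition \ref{prop:exchange} provides $K$ and $\tau$ such that almost every orbit either has an $\varepsilon$-exchange or satisfies $(\cL_{f^n(x)})_n\in\mathcal D_p(K,\tau)$. By Lemma \ref{lem:closed}, the latter condition defines a closed invariant set. If this set has full measure, then (1) holds. By ergodicity, we may thus assume that almost every orbit has an $\varepsilon$-exchange.

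\emph{(a) Long blocks.} Let $O_n$ be the open set of those $y\in M$ for which there are $\psi_0,\ldots,\psi_{2n-1}\in\cB$ of norm at most $\varepsilon$ with
\begin{equation}\label{eq:block}
v_q\big(\cL_{f^{2n-1}(y)}e^{\psi_{2n-1}}\cdots\cL_ye^{\psi_0}\big)<e^{2n(t_q+\eta)}\quad\text{for all }q\leq q_0.
\end{equation}
We claim that $\mu(O_n)\to1$. Let $P_x$ and $Q_x$ be the projections of $E^p_x\oplus F^p_x$. The measure of $\{x:\|Q_{f^{-n}(x)}\|\leq n\}$ tends to $1$. So it suffices to show, for almost every $x$, that $f^{-n}(x)\in O_n$ for all large $n$ with $\|Q_{f^{-n}(x)}\|\leq n$.

Fix an exchange between times $a$ and $b$ on the orbit of $x$, and let $U$ be the corresponding perturbation of $\cL^{b-a}_{f^a(x)}$. Set
\[ A:=\cL^{n-b}_{f^b(x)},\quad B:=\cL^{n+a}_{f^{-n}(x)},\quad A_1:=AP_{f^b(x)},\quad B_1:=P_{f^a(x)}B=BP_{f^{-n}(x)}. \]
For each $q$, these four operators have $v_q\leq e^{n\Lambda_q+o(n)}$. This proves \eqref{eq:block} for the product $AUB$ and $q\neq p$. By \eqref{eq:F}, $\|A-A_1\|$ and $\|B-B_1\|$ are at most $e^{n\lambda_{p+1}+o(n)}$. So \eqref{eq:wedge} gives
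\[ \|A^{(p)}-A_1^{(p)}\|+\|B^{(p)}-B_1^{(p)}\|\leq e^{n(\Lambda_{p-1}+\lambda_{p+1})+o(n)}. \]
As $U$ is an exchange, $A_1UB_1$ has rank less than $p$, that is, $(A_1UB_1)^{(p)}=0$. Therefore $v_p(AUB)\leq e^{n(\Lambda_p+\Lambda_{p-1}+\lambda_{p+1})+o(n)}=e^{2nt_p+o(n)}$, which proves the claim.

\emph{(b) The tower.} Let $\gamma>0$ and fix $n$ with $\mu(O_n)>1-\gamma$. Take a Rokhlin tower of height $2n$ and measure larger than $1-\gamma$. One of its levels $Y'$ has $\mu(Y'\setminus O_n)<\gamma/(2n)$, and $Y'$ is itself the base of a tower of height $2n$. Condition \eqref{eq:block} is open in $y$. By regularity of $\mu$, there are thus finitely many disjoint compact sets $Y_i\subset Y'\cap O_n$, whose union $Y$ has $2n\mu(Y)>1-2\gamma$, such that a single choice $(\psi^i_j)_{j<2n}$ gives \eqref{eq:block} on all of $Y_i$.

The compact sets $f^j(Y_i)$, $0\leq j<2n$, are pairwise disjoint. Urysohn's lemma therefore provides $\psi\in C^0(M,\cB)$ with $\|\psi-\varphi\|\leq\varepsilon$ and $\psi_x=\varphi_x+\psi^i_j$ on $f^j(Y_i)$. Split an orbit into passages through the tower over $Y$ and the remaining times. Submultiplicativity and Birkhoff's theorem give
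\[ \Lambda_q(\psi)\leq2n\mu(Y)(t_q+\eta)+\big(1-2n\mu(Y)\big)\,q\log\max_x\|\cL_{\psi,x}\|. \]
The last norm is bounded in terms of $\Gamma+\varepsilon$. So (2) follows if $\gamma$ is small.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\mathcal G$ be the set of pointwise limits $G=(G_q)_{q\geq0}$ of $(\Lambda_q(\psi_i))_{q\geq0}$ along sequences $\psi_i\to\varphi$. This set is compact in the product topology and contains $(\Lambda_q(\varphi))_q$. Each $G\in\mathcal G$ is concave, with increments at least $\kappa(\varphi)$. By Lemma \ref{lem:persist}, $G_q=\Lambda_q(\varphi)$ for $q\in I(\varphi)$. Together with upper semicontinuity, this shows that
\begin{equation}\label{eq:sandwich}
\underline\Lambda_q(\varphi)\leq G_q\leq\Lambda_q(\varphi)\quad\text{for all } q.
\end{equation}
For the first assertion, it remains to prove that $(\underline\Lambda_q(\varphi))_q\in\mathcal G$. If $\mu$ has an atom, then $X$ is a periodic orbit. By Theorem \ref{thm:met} and \eqref{eq:F}, each gap $\lambda_p>\lambda_{p+1}$ then gives a dominated splitting over $X$, so that $\underline\Lambda_q=\Lambda_q$ for all $q$.

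If $\mu$ has no atoms, choose $G\in\mathcal G$ minimizing $\sum_q2^{-q}G_q$, and a sequence $\psi_i\to\varphi$ which realizes it. Suppose that $G_p>\frac12(G_{p-1}+G_{p+1})$ for some $p\notin I(\varphi)$. Then $\lambda_p(\psi_i)>\lambda_{p+1}(\psi_i)$ for large $i$. For $j\in\N$, apply Proposition \ref{prop:drop} with $\varepsilon=1/j$ and $\Gamma=\|\varphi\|+1$. Its first alternative holds for only finitely many $\psi_i$, since otherwise $p\in I(\varphi)$ by Lemma \ref{lem:closed}. So the second holds for some $\psi_i$ with $i\geq j$, and we use it with $\eta=1/j$ and $q_0=j$. Letting $j\to\infty$ along a subsequence, we obtain $G'\in\mathcal G$ with $G'\leq G$ and $G'_p<G_p$. This contradicts the choice of $G$.

Hence $G$ is affine between consecutive elements of $I(\varphi)$, and also after $\max I(\varphi)$ if this exists. In the latter case its final slope is $\kappa$, by \eqref{eq:sandwich} and $\Lambda_q/q\to\kappa$. Thus $G=(\underline\Lambda_q(\varphi))_q$.

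It follows that all exponents are continuous at $\varphi$ if and only if $\underline\Lambda_q(\varphi)=\Lambda_q(\varphi)$ for all $q$, which means that the Oseledets splitting is dominated. Finally, the common points of continuity of countably many semicontinuous functions on a Banach space form a residual set.
\end{proof}

\section{Delayed feedback and the proof of Theorem B}\label{sec:B}

In this section, $\cB=\cH_0$. Our aim is to create dominated splittings of large index by small perturbations. We need two preparatory lemmas.

\begin{lemma}\label{lem:flat}
For all $t,\beta>0$ there is a real polynomial $b(z)=\sum_{i=0}^\ell c_iz^i$ with $|c_i|\leq\beta$ for all $i$, and $t\leq|b(z)|\leq3t$ for $|z|=1$.
\end{lemma}

\begin{proof}
The Fourier coefficients of $\vartheta\mapsto2te^{iy\sin\vartheta}$ are real. By van der Corput's lemma for second and third derivatives, they are $O(y^{-1/3})$ as $y\to\infty$, uniformly in the index. Fix $y$ large, take a partial Fourier sum which is uniformly within $t$ of this function, and multiply it by a power of $z=e^{i\vartheta}$.
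\end{proof}

The second lemma is a version of the classical description of exponential dichotomies by weighted shifts (see \cite{CL}). Write $\ell^2(\cB):=\ell^2(\Z,\cB)$, and let $\delta_0v$ be the sequence with entry $v$ at $0$ and zeros elsewhere.

\begin{lemma}\label{lem:dich}
Let $M$ be connected, $\psi$ a potential and $\sigma>r\max_x\|\cL_{\psi,x}\one\|_\infty$. Define $\bM_x$ on $\ell^2(\cB)$ by $(\bM_xg)_n:=\sigma^{-1}\cL_{\psi,f^{n-1}(x)}g_{n-1}$. Suppose that the operators $1-\bM_x$ have uniformly bounded inverses, and set $Q_xv:=((1-\bM_x)^{-1}\delta_0v)_0$. Unless $Q_x=1$ for all $x$, the operators $P_x=1-Q_x$ are the projections of a dominated splitting over $M$.
\end{lemma}

\begin{proof}
We complexify, and denote the matrix entries of $(1-\bM_x)^{-1}$ by $G_{nm}$. For $|\zeta|=1$, the isometry $\diag(\zeta^n)$ conjugates $\bM_x$ to $\zeta\bM_x$. So $(1-\zeta\bM_x)^{-1}$ exists and is bounded, uniformly in $x$, on an annulus $\tau\leq|\zeta|\leq1/\tau$ with $\tau<1$. By analyticity its entries are $\zeta^{n-m}G_{nm}$, whence $\|G_{nm}\|\leq K\tau^{|n-m|}$.

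The Riesz projection of $\bM_x$ for the unit disc is the mean of $(1-\zeta\bM_x)^{-1}$ over $|\zeta|=1$, which is $\diag(G_{nn})=\diag(Q_{f^n(x)})$. Hence the $Q_x$ are the projections of an invariant splitting $E\oplus F$. Cauchy's formula on the boundary circles of the annulus gives, after enlarging $K$,
\[ \|\cL^n_{\psi,x}|_{F_x}\|\leq K\tau^n\sigma^n,\qquad \co(\cL^n_{\psi,x}|_{E_x})\geq K^{-1}\tau^{-n}\sigma^n. \]
By \eqref{eq:ess} and the choice of $\sigma$, we have $E_x\cap\ker\pi_n=\{0\}$ for large $n$, so $\dim E_x<\infty$. The resolvent identity bounds $\|Q_x-Q_y\|$ by a multiple of $\sum_n\tau^{2|n|}\|\cL_{\psi,f^n(x)}-\cL_{\psi,f^n(y)}\|$. Thus $Q_x$ is continuous, and $\dim E_x$ is constant as $M$ is connected.
\end{proof}

\begin{proposition}\label{prop:feedback}
Let $k\geq1$, $\varphi\in C^0(M,V_{k+1})$ and $\eta>0$. Then there is a potential $\psi$ with $\|\psi-\varphi\|\leq\eta$ which has a dominated splitting over $M$ such that $\|Q_xv\|\leq\eta\|v\|$ for all $v\in V_k$ and $x\in M$.
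\end{proposition}

\begin{proof}
The statement does not involve $\mu$. Let $\Delta\subset V_{k+1}$ be the convex hull of $\varphi(M)$. It suffices to treat the shift on $\Delta^\Z$ with the potential $y\mapsto y_0$, and to pull back by $x\mapsto(\varphi_{f^n(x)})_n$. So we may assume that $M$ is connected. The algebra $V:=V_k$ is invariant under $\cL_x$ and hence contains $h_x^{\pm1}$. So we may also assume that $\cL_x=L_x$ is normalized.

We choose four parameters in the following order: $t$ large, $m\in\N$ large, $\beta$ small, and $N\in\N$ large. Constants $C$ depend on none of them, and constants $C_m$ only on $m$. The symbols $O$ and $o$ refer to $N\to\infty$ with $t,m,\beta$ fixed. All estimates are uniform in $x$.

Take $b(z)=\sum_{i=0}^\ell c_iz^i$ from Lemma \ref{lem:flat}. Set $b_j:=c_{j-N}$ for $N\leq j\leq N+\ell$ and $b_j:=0$ otherwise. Let $\sigma:=r(1+1/N)$. We assume that $N\geq\ell$ and $\sigma\leq\sqrt r$, and note that $\sigma^j\leq e^2r^j$ for $0\leq j\leq2N$.

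\emph{(1) The perturbation.} Each point of $\Sigma$ has exactly one preimage in $\Sigma':=\{w:w_0\equiv w_k+1 \bmod d\}$. Hence
\[ R_x:V\to V_{k+1},\qquad R_xv:=\one_{\Sigma'}\,e^{-\varphi_x}\,v\circ\theta \]
satisfies $L_xR_xv=v$. For $\omega\in\cW^k$, let $I_\omega$ be the cylinder of length $m+k$ containing the periodic point $\omega\omega\ldots$, and set
\[ \alpha_{x,\omega}:=\one_{I_\omega}/\nu_x(I_\omega),\qquad \Pi_xg:=\sum_{\omega\in\cW^k}\nu_x(\alpha_{x,\omega}g)\one_{[\omega]}. \]
Then $\Pi_x$ is a projection onto $V$ with $\|\Pi_xg\|\leq C\|g\|_\infty$. Since $\theta^i(I_\omega)$ misses $\Sigma'$ for $i<m$,
\begin{equation}\label{eq:blind}
\Pi_x\big((R_yv)\circ\theta^i\big)=0\quad\text{for all } 0\leq i<m,\ v\in V,\ x,y\in M.
\end{equation}
We define
\[ J_xv:=\sum_jb_j\sigma^j(R_{f^{j-1}(x)}v)\circ\theta^{j-1},\qquad \xi_x:=\sum_{\omega\in\cW^k}\alpha_{x,\omega}\,J_x\one_{[\omega]}, \]
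and $\psi:=\varphi+\log(\one+\xi)$. By \eqref{eq:sum}, $J_x\one_{[\omega]}=r^{N-1}\gamma_{x,\omega}\circ\theta^{N-1}$ with $\|\gamma_{x,\omega}\|\leq C\beta$. Hence
\begin{equation}\label{eq:xi}
\|\xi_x\|\leq C_m\beta,\qquad \|\xi_x\|_\infty=O(r^N).
\end{equation}
So $\psi$ is a potential with $\|\psi-\varphi\|\leq\eta$ if $\beta$ is small, and $\sigma>r\max_x\|\cL_{\psi,x}\one\|_\infty$ if $N$ is large. We split the multiplication by $\xi_x$ as
\[ \xi_xg=J_x\Pi_xg+Z_xg,\qquad Z_xg:=\sum_\omega\big(\alpha_{x,\omega}g-\nu_x(\alpha_{x,\omega}g)\big)J_x\one_{[\omega]}. \]

Fix $x$ and write $n$ for $f^n(x)$. Let $\bPi,\bJ,\bZ,\bxi$ act entrywise on sequences, by $\Pi_n,J_n,Z_n,\xi_n$. For $g\in\ell^2(\cB)$ and $v\in\ell^2(V)$, set
\begin{align*}
(\bL g)_n&:=\sigma^{-1}L_{n-1}g_{n-1},& (\bTh g)_n&:=\sigma\,g_{n+1}\circ\theta,\\
(\bR v)_n&:=\sigma R_nv_{n+1},& (\bS v)_n&:=v_{n-1}.
\end{align*}
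Then $\bL\bTh=1$, $\bL\bR=1$ and $\bJ=\sum_jb_j\bTh^{j-1}\bR\bS^j$. The operator of Lemma \ref{lem:dich} is $\bM=\bL(1+\bxi)=\bL+\bL\bJ\bPi+\bL\bZ$.

\emph{(2) The main term.} We first invert $1-\bL-\bL\bJ\bPi$. On $\ell^2(V)$, define
\[ \bb:=\sum_jb_j\bS^j=\bS^Nb(\bS),\qquad \bb_i:=\sum_{j\geq i+2}b_j\bS^j,\qquad \bD:=\sum_{i=0}^{N+\ell-2}\bTh^i\bR\,\bb_i . \]
As $V$ is finite dimensional, Plancherel's theorem gives $\|\bb\|\leq Ct$ and $\|\bb^{-1}\|\leq C/t$. Note that $\bb_i=\bb$ for $i\leq N-2$, that $\|\bb_i\|=O(1)$, and that $\|\bD\|=O(N)$ by \eqref{eq:alg}. From $(1-\bL)\sum_{i=0}^{j-2}\bTh^i\bR=\bTh^{j-2}\bR-1$, we get $(1-\bL)\bD=\bL\bJ-\bb$. Hence
\begin{equation}\label{eq:factor}
1-\bL-\bL\bJ\bPi=(1-\bL)(1-\bD\bPi)-\bb\bPi .
\end{equation}
We have $\|\bPi\bTh^i\bR\|\leq C\sigma^i$, and this operator vanishes for $i<m$ by \eqref{eq:blind}. So, if $m$ and $N$ are large,
\[ \|\bPi\bD\|\leq Ctr^{m/2}+O(r^{N/2})\leq1/2 . \]
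Set $\bW:=(1-\bPi\bD)^{-1}$. Then $\bU:=1+\bD\bW\bPi$ is the inverse of $1-\bD\bPi$, with $\|\bU\|=O(N)$ and $\bPi\bU=\bW\bPi$. By \eqref{eq:factor},
\[ (1-\bL-\bL\bJ\bPi)\bU=\bH:=1-\bL-\bb\bW\bPi . \]

The operator $\bH$ preserves $\ell^2(V)$, where it equals $1-\bL-\bb\bW$. Since $\|(\bb\bW)^{-1}\|\leq C/t$ and $\|1-\bL\|\leq C$, this restriction is invertible for large $t$, and
\begin{equation}\label{eq:gain}
\|(\bH|_{\ell^2(V)})^{-1}\|\leq C/t .
\end{equation}
On the quotient $\ell^2(\cB/V)$, $\bH$ acts as $1-\bL$. The norm of $\cB/V$ is equivalent to $\sup_{i\geq k}r^{-i}\var_i(g)$. Since $\varphi_x\in V_{k+1}$ and $L_x\one=\one$, we have $\var_i(L_xg)\leq\var_{i+1}(g)$ for $i\geq k$. So, in this norm, $\bL$ has norm at most $r/\sigma=N/(N+1)$ on the quotient. Altogether, $\bH$ is invertible on $\ell^2(\cB)$ and $\|\bH^{-1}\|=O(N)$.

\emph{(3) The remainder.} For $1\leq n\leq N-1$,
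\[ L^n_xZ_xg=\sum_\omega\big(L^n_x(\alpha_{x,\omega}g)-\nu_x(\alpha_{x,\omega}g)\big)\,r^{N-1}\gamma_{x,\omega}\circ\theta^{N-1-n}. \]
By \eqref{eq:rpf}, this function has H\"older norm at most $C_m\beta s^nr^n\|g\|$ and supremum norm at most $C_m\beta s^nr^N\|g\|$. Using \eqref{eq:alg}, \eqref{eq:xi} and $r<s$, we obtain
\[ \|\bL^n\bZ\|\leq C_m\beta s^n,\qquad \|\bxi\bL^n\bZ\|=O(s^nr^{N-n})=O(s^N). \]
Hence $\bY:=\sum_{n=1}^{N-2}\bL^n\bZ$ has norm at most $C_m\beta$, which is less than $1/2$ for small $\beta$. As $(1-\bL)\bY=\bL\bZ-\bL^{N-1}\bZ$,
\begin{align*}
(1-\bM)(1+\bY)&=1-\bL-\bL\bJ\bPi-\bL^{N-1}\bZ-\bL\bxi\bY\\
&=1-\bL-\bL\bJ\bPi+O(Ns^N).
\end{align*}
By (2), it follows that $(1-\bM)(1+\bY)\bU\bH^{-1}=1+O(N^3s^N)$. So $1-\bM$ is invertible for large $N$, and
\begin{equation}\label{eq:inverse}
(1-\bM)^{-1}=(1+\bY)\bU\bH^{-1}+O(N^5s^N).
\end{equation}

\emph{(4) The projection.} By Lemma \ref{lem:dich}, it remains to estimate $Q_xv$ for a unit vector $v\in V$. Set $y:=\bH^{-1}\delta_0v\in\ell^2(V)$, $z:=\bW y$ and $u:=(1-\bL)y$. By \eqref{eq:gain}, these three sequences have norm at most $C/t$. The equation $\bH y=\delta_0v$ reads
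\begin{equation}\label{eq:bz}
\bb z=u-\delta_0v .
\end{equation}
With $g:=\bU y=y+\bD z$, we have $Q_xv=g_0+(\bY g)_0+o(1)$ by \eqref{eq:inverse}. Moreover, \eqref{eq:sum} implies that
\[ \|(\bD z)_n\|\leq C\max_i\|(\bb_iz)_{n+i+1}\|. \]
Since $\sum_jb_j^2\leq9t^2$, the Cauchy--Schwarz inequality bounds the right hand side by $Ct\|z\|\leq C$. Hence $\sup_n\|g_n\|\leq C$ and $\|(\bY g)_0\|\leq C_m\beta$.

For $n=0$, we improve this bound. If $i\leq N-2$, then $(\bb_iz)_{i+1}=u_{i+1}$ by \eqref{eq:bz}, which has norm at most $C/t$. If $i\geq N-1$, then $(\bb_iz)_{i+1}$ involves only the entries $z_{-\ell},\ldots,z_{-1}$ of $z=\bb^{-1}u-\bb^{-1}\delta_0v$. Here $\|\bb^{-1}u\|\leq C/t^2$. The $n$-th entry of $\bb^{-1}\delta_0v$ is $v$ times the $(n+N)$-th Fourier coefficient of $1/b$, so it is $o(1)$ for $-\ell\leq n<0$. By Cauchy--Schwarz again, $\|(\bb_iz)_{i+1}\|\leq C/t+o(1)$. We conclude that
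\[ \|Q_xv\|\leq C/t+C_m\beta+o(1), \]
which is less than $\min\{\eta,1\}$ for a suitable choice of the parameters.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\mathcal U_k$ be the set of $\varphi\in C^0(M,\cH_0)$ which have a dominated splitting over $M$ with $\max_x\|Q_x|_{V_k}\|<1/k$. It is open by Lemma \ref{lem:persist}. It is dense by Proposition \ref{prop:feedback}, applied to $\pi_{n+1}\varphi$ for large $n\geq k$. Let $\mathcal R$ be the intersection of all $\mathcal U_k$ with the residual set of Theorem A, and let $\varphi\in\mathcal R$. Then (2) holds.

The projections $P_x$ provided by $\mathcal U_k$ are injective on $V_k$, so their rank $p_k$ is at least $d^k$. By Lemma \ref{lem:persist}, $\lambda_{p_k}>\lambda_{p_k+1}\geq\kappa$, which gives (1). The image $E_x$ of $P_x$ is the sum of the Oseledets spaces of $\lambda_1,\ldots,\lambda_{p_k}$ almost everywhere, and hence on all of $X$ by continuity. Each $v\in V_j$ is within $\|v\|/k$ of this space for all $k\geq j$. This proves (3).
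\end{proof}

\section{Proof of Theorem C}\label{sec:C}

Choose $\varphi'\in\mathcal R$ close to $\varphi$, with $\varphi'=\varphi$ if $\varphi\in\mathcal R$. Let $h'_x$ and $\rho'_x$ be its eigenfunctions and eigenvalues. Set $u_x:=h_x/h'_x$ and
\[ \psi_x:=\varphi'_x+\log u_{f(x)}\circ\theta-\log u_x+\log(\rho_x/\rho'_x). \]
Then
\begin{equation}\label{eq:conj}
A_xg=(\rho_x/\rho'_x)\,u_{f(x)}\,\cL_{\varphi',x}(g/u_x),
\end{equation}
and in particular $A_xh_x=\rho_xh_{f(x)}$. Since $h_x$ and $\rho_x$ are continuous in $(\varphi,x)$, we have $\psi\to\varphi$ as $\varphi'\to\varphi$. As $A_x-\cL_x=\cL_x(e^{\psi_x-\varphi_x}-\one)$, assertion (3) holds if $\varphi'$ is close enough to $\varphi$.

Let $E\oplus F$ be the splitting of $\varphi'$ provided by $\mathcal U_k$, and set $W_x:=u_xE_x$. This is a continuous bundle over $M$ with $A_xW_x=W_{f(x)}$. The iterates of the normalized operators of $\varphi'$ are uniformly bounded. By domination, their restrictions to $F/h'$ therefore tend to $0$ uniformly. The section $Q_xh'_x/h'_x$ of $F/h'$ is bounded and invariant under these operators, so it vanishes. Thus $h'_x\in E_x$, which completes the proof of (1).

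For $g\in\cH$ with $\|g\|\leq1$, the function $u_xP_x\pi_k(g/u_x)\in W_x$ is within $C(r^k+1/k)$ of $g$ in the supremum norm, where $C$ does not depend on $k$. So (2) holds for large $k$.

Finally, by \eqref{eq:conj}, the exponents of $A$ are those of $\varphi'$ up to a common shift, and multiplication by $u_x$ maps the Oseledets spaces and dominated splittings of $\varphi'$ to those of $A$. By Theorem B, $W$ is thus a sum of leading Oseledets spaces of $A$, these form a dominated splitting, and their number is at least $q$ if $k$ is large. \hfill$\square$

\begin{remark}\label{rem:r}
Suppose, as in \cite{BS}, that $\varphi$ is only continuous on $\Sigma\times M$ with $\sup_xD(\varphi_x)<\infty$. Fix $r'\in(r,1)$ and choose $\varphi'\in\mathcal R$ close to $\varphi$ in the $r'$-H\"older norm. The functions $u_x^{\pm1}$ are still bounded in $\cH$. The proof above then gives Ruelle operators $A_x$ on $\cH$ and spaces $W_x\subset\cH$ as in Theorem C, except that continuity in $x$ and the first inequality in (3) refer to the $r'$-norm.
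\end{remark}

\begin{remark}\label{rem:disc}
Discontinuity occurs already for potentials depending on two coordinates. Let $d=2$, and let $f$ be the shift on $\{0,1\}^\Z$ with the uniform Bernoulli measure. Choose $0<a_0<r<a_1<1$ with $a_0a_1>r^2$, and set
\[ \chi:=\one_{[1]}-\one_{[2]},\qquad e^{\varphi_x}:=\tfrac12(\one+a_{x_0}\,\chi\cdot\chi\circ\theta). \]
Then $\cL_x\one=\one$ and $\cL_x\chi=a_{x_0}\chi$. Since the Oseledets spaces lie in $V_1$, we get $\lambda_1=0$ and $\lambda_2=\frac12\log(a_0a_1)>\log r=\lambda_3$. For the Dirac measure at the fixed point $\ldots000\ldots$, the only exceptional exponent is $0$. Lemma \ref{lem:persist}, applied to that measure, shows that $I(\varphi)=\{0,1\}$. So $\liminf_{\psi\to\varphi}\lambda_2(\psi)=\log r$ by Theorem A, although the cocycle on $V_1$ is dominated and has simple spectrum.
\end{remark}

\begin{remark}\label{rem:mult}
One cannot add to Theorem B that the exponents are simple. Suppose that $X$ contains a fixed point $y$. Let $d=3$, $r<a<1$ and
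\[ e^{\varphi(w)}:=(1-a)/3+a\,\one_{\{w_0\equiv w_1+1 \bmod 3\}}. \]
The spectrum of this operator outside the disc of radius $r$ consists of the simple eigenvalues $1$ and $ae^{\pm2\pi i/3}$. For all $\psi$ near $\varphi$, we therefore have $1,3\in I(\psi)$. The second and third eigenvalues of $\cL_{\psi,y}$ remain complex conjugate, so $2\notin I(\psi)$. Hence $\lambda_1>\lambda_2=\lambda_3>\lambda_4$ for every $\psi\in\mathcal R$ near $\varphi$.
\end{remark}

\begin{remark}
Theorem A holds for both $\cH$ and $\cH_0$, whereas the proof of Theorem B uses the density of locally constant functions. Part (3) of Theorem B has no analogue for $\cH$, as this space is not separable. We do not know whether part (1) holds for generic elements of $C^0(M,\cH)$.
\end{remark}

\end{document}
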